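# Optimal Throughput of Secure HARQ Protocols over Rayleigh Block-Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hybrid automatic repeat request (HARQ) over a Rayleigh block-fading wiretap channel whose transmitter knows only the fading statistics. Earlier works evaluate particular codes. We determine the best throughput over all codes when the number $L$ of allowed rounds grows and the connection and secrecy outage targets are $e^{-\alpha L}$ and $e^{-\beta L}$. The answer is given by an optimal transport problem, which we solve explicitly. The optimal code accumulates energy below a threshold on the signal-to-noise ratio, and mutual information above it. When secrecy is required over all $L$ rounds, the result holds for every $\alpha\ge0$ and $\beta>0$. When only the transmitted rounds count, it holds for every fixed connection outage target and on an explicit region of positive exponents. For a fixed connection outage target, the code of Le Treust, Szczecinski and Labeau is asymptotically optimal up to an explicit secrecy exponent. Beyond it, that code is strictly suboptimal as long as a positive throughput is possible.

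## I. Introduction

A transmitter repeats attempts to deliver a confidential message until the receiver acknowledges it or a deadline expires. It does not know the fading, so the receiver may fail to decode (connection outage), and an eavesdropper may learn something (secrecy outage). Every additional round helps both of them. Le Treust, Szczecinski and Labeau [1] asked how the two outage constraints interact and how the code should exploit the retransmissions. We address the fundamental form of this question: what throughput can *any* code deliver under the two constraints?

### A. State of the art

**Reliability and HARQ.** Without secrecy, incremental redundancy lets the receiver accumulate mutual information across rounds [2]. The decay of the outage probability with the number of fading blocks is studied in [3].

**Secrecy.** A code that is decodable on one set of channel states and secure on another is a compound wiretap code [4]. Its rate is bounded by the secrecy capacity of the worst pair of states. This pairwise bound is tight for parallel Gaussian channels with one legitimate state [5], but it is not tight in general [6]. Artificial noise [7] and superposition coding [8] have been used on fading wiretap channels. Outage rates of specific codes are optimized in [9]. Gaussian inputs are shown in [10] to be optimal with one transmit antenna for a different criterion, the probability that the instantaneous secrecy rate falls below a target.

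**Secrecy and HARQ.** Tang et al. [11] formulated the throughput problem under outage constraints, using a Wyner code with one dummy message. They also observed that repetition, which accumulates energy, can beat incremental redundancy. Tomasin and Laurenti [12] use independent dummy messages in different rounds. The adaptation-secrecy-rate (ASR) code of [1] adds dummy messages progressively and contains the incremental-redundancy code of [11]. These works give achievable throughputs. We know of no earlier matching converse over all codes.

### B. Contributions and organization

Let $H$ and $G$ be the signal-to-noise ratios (SNRs) of the receiver and the eavesdropper, and let $C(s)=\log(1+s)$. The central quantity is

$$F(\alpha,\beta)=\inf\Big\{\mathbb E\big(C(H')-C(G')\big)^+ :\ D(P_{H'}\|P_H)\le\alpha,\ D(P_{G'}\|P_G)\le\beta\Big\},\tag{1}$$

where the infimum is over joint laws of $(H',G')$. The contributions are the following.

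- We bound the rate, the average delay and the throughput of every protocol in terms of $F$ (Theorem 6).
- We construct a code that splits the dummy messages over superposition layers as well as rounds (Theorem 4). It supports two decoding rules, one for typical fading and one for bad fading.
- For Rayleigh fading we compute $F$ and prove that this code meets the converse (Theorem 8). For example, under any fixed connection outage target the optimal throughput tends to $F(0,\beta)$.
- We determine when the two constraints are compatible and when the ASR code is optimal (Corollaries 9 and 10).

Several ingredients come from earlier work. Nested dummy messages are from [1]. The layer rates are those of the broadcast approach [13], and the mutual information of superposition codes as a function of SNR was studied in [14], [15]. The secrecy analysis is a soft-covering argument [16]. Transport problems with divergence constraints appear in adversarial hypothesis testing [17].

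Section II defines the protocols and states the coding theorem. Section III gives the converse. Section IV solves the Rayleigh case. Section V concludes, and the proofs are in the appendices.

## II. Secure HARQ Protocols

Logarithms are natural. In round $l\in\{1,\dots,L\}$ the transmitter sends $X_l\in\mathbb C^n$. The receiver and the eavesdropper observe

$$Y_l=\sqrt{H_l}\,X_l+N_l,\qquad Z_l=\sqrt{G_l}\,X_l+N_l',$$

with standard complex Gaussian noises. The sequences $(H_l)$ and $(G_l)$ are i.i.d. and independent of each other. They are known to both observers and unknown to the transmitter. Transmission ends at the first Ack, so the encoder has seen only Nacks whenever it sends. As in [1], [11], $n\to\infty$ for each $L$, and the feedback is determined by the channel states.

**Definition 1.** A *protocol* of rate $R>0$ is a sequence, indexed by $n$, of stochastic maps from a message $M$, uniform on $\lceil e^{nR}\rceil$ values, to $(X_1,\dots,X_L)$. It must satisfy $\limsup_n\mathbb E\|X_l\|^2/n\le1$ for every $l$.

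- The *decoding set* $\mathcal A_l$ consists of the states $h\in[0,\infty)^l$ for which the least error probability of decoding $M$ from $Y^l$ tends to zero.
- The *secrecy set* $\mathcal B_l$ consists of the states $g\in[0,\infty)^l$ for which $I(M;Z^l)/n\to0$.

Extensions of decodable sequences are decodable, and prefixes of secure sequences are secure. Raising an SNR preserves decodability, and lowering one preserves secrecy. The pairwise bound takes the following form.

**Lemma 2.** If $h\in\mathcal A_l$ and $g\in\mathcal B_l$, then $R\le\sum_{j\le l}\big(C(h_j)-C(g_j)\big)^+$.

In the ASR code a round of SNR $s$ contributes $C(s)$ to either observer. We replace $C$ by other functions.

**Definition 3.** A *score* is a continuous function $\varphi$ with $\varphi(0)=0$ and

$$\varphi'(s)=c\quad(s<s_0),\qquad \varphi'(s)=\frac1{1+s}\quad(s>s_0),\tag{2}$$

where either $s_0=0$, so that $\varphi=C$, or $s_0>0$ and $0<c<1/(1+s_0)$.

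Given two scores, define $\varphi_\wedge,\varphi_\vee$, both zero at the origin, by $\varphi_\wedge'=\min(\varphi_1',\varphi_2')$ and $\varphi_\vee'=\max(\varphi_1',\varphi_2')$. The function

$$\psi=\varphi_1-\varphi_\wedge=\varphi_\vee-\varphi_2$$

is nondecreasing. Write $S_l(f,x)=\sum_{j\le l}f(x_j)$.

**Theorem 4 (Two-score code).** Fix scores $\varphi_1,\varphi_2$, a round $1\le T\le L$, and numbers $R,\zeta>0$, $r_*\ge0$ and $0\le r_0\le r_T\le r_{T+1}\le\dots\le r_L$. There is a protocol of rate $R$ with the following properties for all $T\le l\le L$ and $h,g\in[0,1/\zeta]^l$.

We have $h\in\mathcal A_l$ if

$$S_T(\varphi_1,h)\ge R+r_0+r_*+\zeta\qquad\text{or}\qquad S_l(\varphi_2,h)\ge R+r_l+\zeta.\tag{3}$$

We have $g\in\mathcal B_l$, and even $I(M;Z^l)\to0$, if

$$S_T(\varphi_\wedge,g)\le r_0-\zeta,\qquad S_T(\varphi_1,g)\le r_0+r_*-\zeta,\tag{4}$$

and, for every $T\le k\le l$,

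$$S_k(\varphi_2,g)\le r_k-\zeta,\qquad S_k(\varphi_2,g)+S_T(\psi,g)\le r_k+r_*-\zeta.\tag{5}$$

The proof is in Appendix A. The choice $\varphi_1=\varphi_2=C$, $T=1$, $r_*=0$, $r_0=r_1$ gives the decoding and secrecy conditions of the ASR code.

## III. Secrecy Throughput and Outage Constraints

### A. Definitions

Let $\tau$ be the first $l$ with $H^l\in\mathcal A_l$, or $L$ if there is none.

**Definition 5.** The outage probabilities and the throughput are

$$P_{\rm co}=\mathbb P(H^L\notin\mathcal A_L),\qquad P_{\rm so}=\mathbb P(G^\tau\notin\mathcal B_\tau),\qquad \bar P_{\rm so}=\mathbb P(G^L\notin\mathcal B_L),$$

$$\eta=\frac{R\,(1-P_{\rm co})}{\mathbb E\tau}.$$

The probability $\bar P_{\rm so}$ covers all $L$ rounds, like the formula displayed in [1, Def. 5]. A bound on it remains valid if the Ack is delayed. The probability $P_{\rm so}\le\bar P_{\rm so}$ counts only the transmitted rounds. It is the one evaluated in [11] and [1, Prop. 7]. We treat both.

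Fix $\alpha\ge0$, $\beta>0$ and $\varepsilon\in(0,1]$. A protocol is *admissible* if

$$P_{\rm co}\le\varepsilon e^{-\alpha L}$$

and the chosen secrecy outage probability is at most $e^{-\beta L}$. The case $\alpha=0$ is a fixed connection outage target, and there is no such target if also $\varepsilon=1$. Let $\eta_L^\star$ be the supremum of $\eta$ over admissible protocols, or zero if there is none.

### B. A converse for all protocols

In this subsection the fading laws are arbitrary, subject to $\mathbb E\,C(H)^2<\infty$ and $D(P_H\|P_G)<\infty$.

The function $F$ is finite and nonincreasing. It is convex because couplings can be mixed and divergence is convex. Also $F(0,\beta)=0$ for $\beta\ge D(P_H\|P_G)$. Hence $t\mapsto tF(0,\beta/t)$ is continuous, vanishes near zero, and is strictly increasing where it is positive. For $0<\rho\le F(0,\beta)$, let $t(\rho)\in(0,1]$ be the unique solution of

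$$t\,F(0,\beta/t)=\rho.\tag{6}$$

Put

$$\rho_{\max}=\begin{cases}F(\alpha,\beta)&\text{for }\bar P_{\rm so},\text{ and for }P_{\rm so}\text{ with }\alpha=0,\\ \min\{F(0,\beta),F(\alpha,\beta-\alpha)\}&\text{for }P_{\rm so}\text{ with }0<\alpha<\beta.\end{cases}$$

**Theorem 6 (Converse).** Suppose a sequence of admissible protocols has $1-P_{\rm co}$ bounded away from zero and $R/L\to\rho>0$. Then $\rho\le\rho_{\max}$ and $\liminf\mathbb E\tau/L\ge t(\rho)$. Moreover,

$$\limsup_{L\to\infty}\eta_L^\star\le\frac{\rho_{\max}}{t(\rho_{\max})},\tag{7}$$

where the right side is zero if $\rho_{\max}=0$.

The proof is in Appendix B.

## IV. Rayleigh Block-Fading Wiretap Channels

### A. The optimal score

Let $H$ and $G$ be exponential with means $\gamma_d>\gamma_e$. (If $\gamma_d\le\gamma_e$, then $F\equiv0$.) Put $p=1/\gamma_d$, $q=1/\gamma_e$ and $\kappa=q-p$. For $a\ge0$ and $b>0$, let $y(a,b)$ be the positive solution of

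$$\int_0^\infty e^{-px}\Big(1+\frac xy\Big)^{-a}dx=\int_0^\infty e^{-qx}\Big(1+\frac xy\Big)^{b}dx.\tag{8}$$

Let $\varphi_{a,b}$ be given by (2) with $s_0=(y(a,b)-1)^+$ and $c=\kappa/(a+b)$. Define

$$U_a(f)=-\frac1a\log\mathbb E e^{-af(H)},\qquad U_0(f)=\mathbb Ef(H),\qquad V_b(f)=\frac1b\log\mathbb Ee^{bf(G)}.$$

**Proposition 7.** Equation (8) has a unique solution, and $\varphi_{a,b}$ is a score. If $\beta>0$ and $F(\alpha,\beta)>0$, then

$$F(\alpha,\beta)=\max_{a,b}\Big\{U_a(\varphi_{a,b})-V_b(\varphi_{a,b})-\frac\alpha a-\frac\beta b\Big\}.\tag{9}$$

The maximum is over $a,b>0$ if $\alpha>0$. If $\alpha=0$, it is over $b>0$, with $a=0$ and $\alpha/a=0$.

The proof is in Appendix C. The form of the score has a simple explanation. The log-likelihood ratio between two Rayleigh laws is affine in the SNR, so energy is the best statistic for separating the two observers. Mutual information carries the most data. The optimal score uses the first at low SNR and the second at high SNR.

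### B. The optimal throughput

**Theorem 8 (Main result).** For Rayleigh fading,

$$\boxed{\ \lim_{L\to\infty}\eta_L^\star=\frac{\rho_{\max}}{t(\rho_{\max})}\ }$$

in each of the following cases.

1. The constraint is on $\bar P_{\rm so}$, with any $\alpha\ge0$ and $\beta>0$.
2. The constraint is on $P_{\rm so}$, with $\alpha=0$ and any $\beta>0$. The limit is then $F(0,\beta)$.
3. The constraint is on $P_{\rm so}$, with $0<\alpha<\beta$ and $F(\alpha,\beta-\alpha)>0$, and a maximizer in (9) for $F(\alpha,\beta-\alpha)$ satisfies
$$a\,U_a(\varphi_{a,b})\le b\,V_b(\varphi_{a,b}).\tag{10}$$
Then $\rho_{\max}=F(\alpha,\beta-\alpha)$.

In these cases, for every $0<\rho\le\rho_{\max}$, there are admissible protocols with $R/L\to\rho$, $P_{\rm co}\to0$ and the least possible delay, $\mathbb E\tau/L\to t(\rho)$.

The proof is in Appendix D. One code thus attains both the largest rate allowed by the deadline and the shortest average delay allowed by secrecy, although these two goals generally call for different scores. The converse assumes only weak secrecy, while the code provides strong secrecy.

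Case 3 covers a two-parameter family of exponents. Indeed, every pair $a,b>0$ is a maximizer for suitable exponents (Appendix C). For fixed $b$, condition (10) holds for all small $a$, since its left side tends to zero and its right side stays bounded away from zero.

### C. Compatibility of the constraints

Let $\chi(x)=x-1-\log x$. Define $\gamma_-\le\gamma_d$ and $\gamma_+\ge\gamma_e$ by $\chi(\gamma_-/\gamma_d)=\alpha$ and $\chi(\gamma_+/\gamma_e)=\beta$.

**Corollary 9.** In cases 1 and 2, the limiting throughput is positive if and only if $\gamma_->\gamma_+$.

This is the many-round counterpart of the one-round criterion in [1, Thm. 9]. Its boundary is Hoeffding's trade-off of error exponents for testing $P_H$ against $P_G$. For $\alpha=0$ it reads $\beta<\chi(\gamma_d/\gamma_e)$.

### D. Comparison with the ASR code

Let $\mu_b$ be the law proportional to $(1+s)^bP_G(ds)$. Define $b_0$ and $\beta_0$ by

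$$\mathbb E(1+G)^{b_0}=\gamma_d/\gamma_e,\qquad\beta_0=D(\mu_{b_0}\|P_G),$$

and put

$$F_0(\beta)=\max_{b>0}\{\mathbb EC(H)-V_b(C)-\beta/b\}.$$

**Corollary 10.** Let $\alpha=0$. Consider the ASR code with the Gaussian input and the outage events of [1], with all its rate parameters optimized. Its throughput tends to $F_0(\beta)^+$. This equals the optimum $F(0,\beta)$ if $\beta\le\beta_0$. It is strictly smaller if $\beta_0<\beta<\chi(\gamma_d/\gamma_e)$.

Both corollaries are proved in Appendix E.

**Numerical example.** Take $\gamma_d=15$ dB and $\gamma_e=5$ dB, as in [1]. Then $\beta_0\approx0.51$. The gain is modest at first: at $\beta=2$ the optimum is about $0.52$ nats, against $0.49$ for the ASR code. The limiting ASR throughput vanishes from $\beta\approx4.21$ on, whereas the optimum stays positive until $\beta=9-\log10\approx6.70$.

## V. Conclusion

For many rounds of Rayleigh fading, the transport function $F$ determines the optimal rate, delay and throughput of secure HARQ. Splitting the dummy message over rounds suffices under mild secrecy requirements. Under strong ones, the code must also shape how each round's contribution depends on its SNR.

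The results are asymptotic in $L$ and do not give the exact optimum at a fixed $L$. For $P_{\rm so}$ with $\alpha>0$ outside case 3, the optimum remains open in general. Case 1 gives a lower bound there, and Theorem 6, applied with any $\alpha'\le\alpha$ smaller than $\beta$, gives an upper bound.

## Appendix A: Proof of Theorem 4

An inner code realizes the scores as mutual informations, and an outer code carries the messages. Fix $s_{\max}$ larger than $1/\zeta$ and than the thresholds of both scores.

### A. Layer rates

For a nonincreasing $\sigma:(0,1)\to[0,s_{\max}]$, put

$$e_\sigma(u)=\int_u^1\frac{\sigma(z)}{1+z\sigma(z)}\,dz,\qquad N_\sigma(s)=\min_{0\le u\le1}\{e_\sigma(u)+\log(1+su)\}.$$

Since $\log(1+su)=\int_0^u\frac{s}{1+zs}dz$, the minimum is attained where $\sigma$ crosses $s$. Therefore

$$N_\sigma(s)=\int_0^1\int_0^{\min(s,\sigma(z))}\frac{dx\,dz}{(1+zx)^2}.\tag{11}$$

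In particular, $\sigma\equiv s_{\max}$ gives $N_\sigma=C$ on $[0,s_{\max}]$.

For a score $\varphi$, define $\pi$ by

$$\frac1{1+s}-\varphi'(s)=\frac{\pi(s)}{1+s\pi(s)}.$$

It vanishes beyond $s_0$. Below $s_0$, the function $1/\pi(s)=\frac{1+s}{1-c(1+s)}-s$ is increasing and at least one. So $\pi$ is nonincreasing with values in $[0,1]$. Let $\sigma(z)=\sup\{s:\pi(s)>z\}$, with $\sup\emptyset=0$. Exchanging the integrals in (11) gives $N_\sigma=C-\varphi$.

Let $\sigma_1,\sigma_2$ correspond to $\varphi_1,\varphi_2$. In the same way, $\overline\sigma=\max(\sigma_1,\sigma_2)$ gives $C-\varphi_\wedge$, and $\underline\sigma=\min(\sigma_1,\sigma_2)$ gives $C-\varphi_\vee$.

### B. Inner code

Use length $n_0$ and $m$ layers. Put $u_i=1-i/m$ and $\varrho_i(\sigma)=e_\sigma(u_i)-e_\sigma(u_{i-1})$. Layer $i$ carries four independent uniform indices, with the nonnegative rates

$$\varrho_i(s_{\max})-\varrho_i(\overline\sigma),\qquad\varrho_i(\overline\sigma)-\varrho_i(\sigma_1),\qquad\varrho_i(\overline\sigma)-\varrho_i(\sigma_2),\qquad\varrho_i(\underline\sigma).$$

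Alphabet sizes are rounded up. Collect these four indices over all layers into $\Theta_0,\Theta_1,\Theta_2,\Theta_3$, respectively.

For each $i$ and each value of all indices in layers $1,\dots,i$, draw an independent vector $x_i$ with i.i.d. $\mathcal{CN}(0,1/m)$ entries. Send $X=\sum_ix_i$. Let $Q$ denote this random codebook and $Y_s$ the output at SNR $s$.

Condition on a collection $\Theta$ of indices from the table below. The remaining indices $\Omega$ form a Gaussian tree code with layer rates $\varrho_i(\sigma)$. Here we use $\varrho_i(\overline\sigma)+\varrho_i(\underline\sigma)=\varrho_i(\sigma_1)+\varrho_i(\sigma_2)$.

| $\Theta$ | $\sigma$ | $C-N_\sigma$ |
|---|---|---|
| none | $s_{\max}$ | $0$ |
| $\Theta_0$ | $\overline\sigma$ | $\varphi_\wedge$ |
| $\Theta_0,\Theta_1$ | $\sigma_1$ | $\varphi_1$ |
| $\Theta_0,\Theta_2$ | $\sigma_2$ | $\varphi_2$ |
| $\Theta_0,\Theta_1,\Theta_2$ | $\underline\sigma$ | $\varphi_\vee$ |

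We claim that

$$\lim_{n_0\to\infty}\frac1{n_0}I(\Omega;Y_s|\Theta,Q)=\min_{0\le i\le m}\{e_\sigma(u_i)+\log(1+su_i)\}.\tag{12}$$

For the upper bound, use the chain rule. The first $i$ layers of $\Omega$ have entropy $n_0e_\sigma(u_i)+O(1)$. The other layers have total power $u_i$, so they contribute at most $n_0\log(1+su_i)$.

For the lower bound, let $p_i$ be the Gaussian density with mean $\sqrt s\sum_{j\le i}x_j$, taken along the transmitted path, and variance $1+su_i$ per coordinate. For an independent copy $\Omega'$ of $\Omega$,

$$I(\Omega;Y_s|\Theta,Q)=-\mathbb E\log\mathbb E_{\Omega'}\frac{p(Y_s|\Theta,\Omega',Q)}{p_m(Y_s)}.$$

The copy shares exactly the first $i$ layers with probability at most $e^{-n_0e_\sigma(u_i)}$. In that case, averaging the numerator over the vectors off the transmitted path gives $p_i(Y_s)$. By Jensen's inequality,

$$I(\Omega;Y_s|\Theta,Q)\ge\mathbb E\min_i\Big\{n_0e_\sigma(u_i)+\log\frac{p_m(Y_s)}{p_i(Y_s)}\Big\}-\log(m+1).$$

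The law of large numbers gives $n_0^{-1}\log(p_m/p_i)\to\log(1+su_i)$ in $L^1$. This proves (12).

For $s\le s_{\max}$, the right side of (12) is within $s_{\max}/m$ of $N_\sigma(s)$. Subtract (12) for a given row from (12) for the first row. On any finite grid in $[0,s_{\max}]$, the quantity $I(\Theta;Y_s|Q)/n_0$ is then arbitrarily close to the last column, if $m$ and then $n_0$ are large.

The functions in the last column are 1-Lipschitz. We can therefore fix a grid containing $0$ and $s_{\max}$, and then $m$ and $n_0$, so that the rounding and approximation errors over $L$ rounds total less than $\zeta/2$. Round $h$ down and $g$ up. By monotonicity, it suffices to treat finitely many state sequences, with margin $\zeta/2$.

### C. Outer code

Each round consists of $\lfloor n/n_0\rfloor$ inner blocks with independent codebooks, which we again denote by $Q$. Leftover symbols are zero. Draw independent uniform dummy messages $W_0,W_*,W_T,W_{T+1},\dots,W_L$ with rates

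$$r_0,\quad r_*,\quad r_T-r_0,\quad r_{T+1}-r_T,\quad\dots,\quad r_L-r_{L-1}.$$

A *stream* is the sequence of values of one $\Theta_i$ during one round. Each stream below is read from its own codebook of i.i.d. uniform symbols. The codeword is indexed by $M$ and by the dummy messages in the stream's dependency set.

- In rounds $j\le T$, the dependency sets of $\Theta_0,\Theta_1,\Theta_2$ are $\{0\}$, $\{0,*\}$ and $\{0,T\}$.
- In rounds $j>T$, the dependency set of $\Theta_0$ and of $\Theta_2$ is $\{0,T,\dots,j\}$.

All other indices are drawn afresh by the encoder and act as artificial noise.

Up to round $l$, the nonempty unions of dependency sets are

$$\{0\},\qquad\{0,*\},\qquad\{0,T,\dots,k\},\qquad\{0,*,T,\dots,k\}\qquad(T\le k\le l).$$

For such a union $E$, let $r(E)$ be its total dummy rate. Let $\imath_E$ be the information density, given $Q$, between the output and the streams whose dependency sets lie in $E$. Over the code ensemble, $\imath_E$ is a sum of independent terms, identically distributed within each round. By the table, $\mathbb E\imath_E/n$ is the corresponding left side of (4) or (5), evaluated at the observer's states, up to the error allowed above. The rates $r(E)$ are $r_0$, $r_0+r_*$, $r_k$ and $r_k+r_*$.

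### D. Expected error probability

For the two rules in (3), take $E=\{0,*\}$ and $E=\{0,T,\dots,l\}$, respectively. The decoder looks for the unique message for which some value of the dummy messages in $E$ gives $\imath_E>n(R+r(E)+\zeta/4)$.

The true values pass this test with probability tending to one. The streams of a wrong message are independent of the output given $Q$, so each wrong candidate passes with probability at most $e^{-n(R+r(E)+\zeta/4)}$. By the union bound, the expected error probability tends to zero.

### E. Expected information leakage

The leakage is at most the average divergence between the law of $Z^l$ given $M$ and the code, and its ensemble law given $Q$. The first law is a uniform mixture over dummy tuples $w'$.

Group the tuples $w'$ by the largest union $E$ on which they agree with the transmitted tuple. A group has weight at most $e^{-nr(E)}$. Its streams with dependency sets in $E$ are the transmitted ones, and its other streams are independent of the transmission. Averaging the latter inside the logarithm, by Jensen's inequality, bounds the expected leakage by

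$$\mathbb E\log\Big(1+\sum_Ee^{\imath_E-nr(E)}\Big)\le\frac1\lambda\sum_E\mathbb Ee^{\lambda(\imath_E-nr(E))},\qquad0<\lambda\le1.$$

The term $1$ accounts for the empty union. Each summand $\imath$ of $\imath_E$ is bounded above, because the indices have finite alphabets. Hence $\lambda^{-1}\log\mathbb Ee^{\lambda\imath}\to\mathbb E\imath$ as $\lambda\downarrow0$. By (4) and (5), the bound decays exponentially in $n$ for small $\lambda$.

Finally, the average power of each round tends to one in $L^1$ over the ensemble. There are finitely many requirements, so one sequence of codes meets them all. ∎

## Appendix B: Proofs of Lemma 2 and Theorem 6

**Proof of Lemma 2.** In each round, couple the noises so that the weaker output is a degraded version of the stronger one. Then

$$nR-o(n)\le I(M;Y^l)\le I(M;Z^l)+\sum_{j\le l}I(X_j;Y_j|Z_j).$$

The first inequality is Fano's, and the second uses the independence of the noises across rounds. The $j$th term is zero if $h_j\le g_j$. Otherwise it is at most $n(C(h_j)-C(g_j))+o(n)$, by the Gaussian wiretap bound [18]: an input of average power $P$ satisfies $I(X;Y|Z)\le n\log\frac{1+hP}{1+gP}$. ∎

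**Lemma 11.** Let $N\to\infty$. Suppose the sets $\mathcal A,\mathcal B\subset[0,\infty)^N$ satisfy

$$\sum_j(C(h_j)-C(g_j))^+\ge R>0\qquad\text{for all }h\in\mathcal A,\ g\in\mathcal B,$$

and $\mathbb P(G^N\notin\mathcal B)\le e^{-\beta N+o(N)}$ with $\beta>0$. Suppose also that either

- $\alpha>0$ and $\mathbb P(H^N\notin\mathcal A)\le e^{-\alpha N}$, or
- $\alpha=0$ and $\liminf\mathbb P(H^N\in\mathcal A)>0$.

Then $\limsup R/N\le F(\alpha,\beta)$. In the second case we also have $\beta\le D(P_H\|P_G)$.

*Proof.* Draw i.i.d. pairs $(H_j',G_j')$ with $D(P_{G'}\|P_G)<\beta'<\beta$. Require $D(P_{H'}\|P_H)<\alpha$ in the first case and $P_{H'}=P_H$ in the second. A change of measure and the law of large numbers give

$$\mathbb P(G'^N\notin\mathcal B)\le\mathbb P\Big(\sum_j\log\frac{dP_{G'}}{dP_G}(G'_j)>N\beta'\Big)+e^{N\beta'}\,\mathbb P(G^N\notin\mathcal B)\to0.$$

The same argument applies to $H'$ in the first case. So in both cases $(H'^N,G'^N)\in\mathcal A\times\mathcal B$ with probability bounded away from zero. The law of large numbers now gives $\limsup R/N\le\mathbb E(C(H')-C(G'))^+$.

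Take the infimum over couplings. The strict divergence constraints do not change it, because the convex functions $F$ and $F(0,\cdot)$ are continuous at positive arguments.

If $\alpha=0$ and $\beta>D(P_H\|P_G)$, take $G'=H'$. Then $\mathcal A\cap\mathcal B\ne\emptyset$ for large $N$, which contradicts $R>0$. ∎

**Proof of Theorem 6.** The secrecy sets are nested and $\tau$ is independent of $G^L$. Hence, for every $l$,

$$P_{\rm so}\ge\mathbb P(\tau\ge l)\,\mathbb P(G^l\notin\mathcal B_l).\tag{13}$$

For $l\le N$, we regard $\mathcal A_l$ and $\mathcal B_l$ as cylinders in $[0,\infty)^N$. By Lemma 2 they satisfy the separation hypothesis of Lemma 11.

*Step 1: early decoding.* Fix $t\in(0,1]$ and let $N=\lfloor tL\rfloor$. Suppose that $\mathbb P(H^N\in\mathcal A_N)\ge\delta$ along a subsequence, where $0<\delta<1$. Let $l\le N$ be the first round with $\mathbb P(H^l\in\mathcal A_l)\ge\delta$. Then $\mathbb P(\tau\ge l)>1-\delta$, and (13) gives $\mathbb P(G^l\notin\mathcal B_l)\le e^{-\beta L}/(1-\delta)$. Along this subsequence, Lemma 11 yields

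$$\limsup R/L\le tF(0,\beta/t)\qquad\text{and}\qquad\beta/t\le D(P_H\|P_G).\tag{14}$$

*Step 2: rate.* Assume that $1-P_{\rm co}$ is bounded away from zero. Taking $t=1$ in (14) gives $\limsup R/L\le F(0,\beta)$.

If $\alpha>0$ and the constraint is on $\bar P_{\rm so}$, Lemma 11 at round $L$ gives the bound $F(\alpha,\beta)$.

If $0<\alpha<\beta$ and the constraint is on $P_{\rm so}$, let $l$ be the first round with $\mathbb P(H^l\notin\mathcal A_l)\le e^{-\alpha L}$. Then $\mathbb P(\tau\ge l)\ge e^{-\alpha L}$, so $\mathbb P(G^l\notin\mathcal B_l)\le e^{-(\beta-\alpha)L}$ by (13). Lemma 11 with $N=L$ gives the bound $F(\alpha,\beta-\alpha)$. In all cases, $\limsup R/L\le\rho_{\max}$.

*Step 3: delay and throughput.* Pass to a subsequence with $R/L\to\rho$.

If $\rho>0$, then (14) forces $\mathbb P(\tau\le tL)\to0$ for every $t<t(\rho)$. Thus $\liminf\mathbb E\tau/L\ge t(\rho)$, and

$$\limsup\eta\le\rho/t(\rho)=F(0,\beta/t(\rho)).$$

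The right side is nondecreasing in $\rho$, which gives (7).

If $\rho=0$, the second part of (14) forces $\mathbb P(\tau\le tL)\to0$ for some fixed $t>0$. Hence $\eta\to0$.

*Step 4: vanishing success probability.* It remains to treat subsequences with $P_{\rm co}\to1$. Lemma 2 with $g=0$ and the Cauchy–Schwarz inequality give

$$R(1-P_{\rm co})\le L\sqrt{(1-P_{\rm co})\,\mathbb EC(H)^2}=o(L).$$

Since $\mathbb E\tau\ge LP_{\rm co}$, we again have $\eta\to0$. ∎

## Appendix C: Proof of Proposition 7

**Lower bound.** Let $f$ be absolutely continuous with $0\le f'\le1/(1+s)$. Then $f(h)-f(g)\le(C(h)-C(g))^+$. The Gibbs variational inequalities are

$$\mathbb E_\nu f+\frac{D(\nu\|P_H)}a\ge U_a(f),\qquad\mathbb E_\mu f-\frac{D(\mu\|P_G)}b\le V_b(f),$$

with equality exactly for $\nu\propto e^{-af}P_H$ and $\mu\propto e^{bf}P_G$. Therefore

$$F(\alpha,\beta)\ge U_a(f)-V_b(f)-\alpha/a-\beta/b.\tag{15}$$

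This includes the case $a=\alpha=0$.

**The threshold.** The right side of (8) minus the left side is

$$\Xi(y)=\int_0^\infty e^{-px}\Big(1+\frac xy\Big)^{-a}\big(e^{\ell(x)}-1\big)dx,\qquad\ell(x)=(a+b)\log\Big(1+\frac xy\Big)-\kappa x.$$

By inspection of (8), $\Xi$ decreases continuously and strictly from $+\infty$ to $1/q-1/p<0$. So it has a unique root. If $y\ge(a+b)/\kappa$, then $\ell(x)<0$ for all $x>0$. The root therefore satisfies $c<1/y$, and $\varphi=\varphi_{a,b}$ is a score.

**The optimal coupling.** Let $\nu\propto e^{-a\varphi}P_H$ and $\mu\propto e^{b\varphi}P_G$. The derivative of $\log(d\mu/d\nu)$ is $(a+b)\varphi'-\kappa$. It is zero below $s_0$ and decreasing above $s_0$.

If $s_0>0$, then (8) says that the mass beyond $s_0$, divided by the density at $s_0$, is the same for both laws. The densities are proportional on $[0,s_0]$ and both have total mass one, so they coincide there. If $s_0=0$, then $\Xi(1)\le0$ says that the density of $\mu$ at zero is at least that of $\nu$.

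In both cases, the two laws give equal mass to $[s_0,\infty)$, and $\log(d\mu/d\nu)$ is concave there and nonnegative at $s_0$. Hence $\mu(s,\infty)\le\nu(s,\infty)$ for all $s$, with equality for $s\le s_0$. The quantile coupling has $G'\le H'$, and its cost is

$$\int_0^\infty\frac{\nu(s,\infty)-\mu(s,\infty)}{1+s}\,ds=\mathbb E_\nu\varphi-\mathbb E_\mu\varphi=U_a(\varphi)-V_b(\varphi)-\frac{\alpha'}a-\frac{\beta'}b,\tag{16}$$

where $\alpha'=D(\nu\|P_H)$ and $\beta'=D(\mu\|P_G)$. By (15), this cost equals $F(\alpha',\beta')$. Thus $(a,b)$ is a maximizer in (9) at $(\alpha',\beta')$.

**Attainment.** Let $\alpha,\beta>0$ and $F(\alpha,\beta)>0$. The convex function $F$ has a subgradient at $(\alpha,\beta)$. Both components are negative, because $F$ vanishes when either argument is large. Write the subgradient as $(-1/a,-1/b)$. Then

$$F(\alpha,\beta)+\frac\alpha a+\frac\beta b\le F(\alpha',\beta')+\frac{\alpha'}a+\frac{\beta'}b=U_a(\varphi_{a,b})-V_b(\varphi_{a,b}).$$

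Together with (15), this proves (9). For $\alpha=0$, apply the same argument to $F(0,\cdot)$. ∎

The next lemma is what allows two optimal scores to share one code.

**Lemma 12.** Let $\varphi_1=\varphi_{0,b_1}$ and $\varphi_2=\varphi_{a,b}$. At least one of the following holds:

- (I) $\varphi_1'\le\varphi_2'$;
- (II) $b_1\ge b$ and $b_1\varphi_1'\ge b\varphi_2'$;
- (III) $b_1<b$ and $\varphi_2'\le\varphi_1'$.

*Proof.* Denote the thresholds by $s_1,s_2$. By (8), $y(0,\cdot)$ is increasing.

At $y=y(0,a+b)$, the function $e^{-px}(e^{\ell(x)}-1)$ is first positive, then negative, and has integral zero. Multiplying it by the nonincreasing factor $(1+x/y)^{-a}$ makes the integral nonnegative. So $y(a,b)\ge y(0,a+b)$. Consequently, $b_1\le a+b$ implies $s_1\le s_2$.

If $b_1<b$, then $s_1\le s_2$ and $\kappa/b_1>\kappa/(a+b)$, which gives (III).

If $s_1>s_2$, then $b_1>a+b$, so $\kappa/b_1<\kappa/(a+b)$, which gives (I).

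Otherwise $b_1\ge b$ and $s_1\le s_2$. Below $s_1$ we have $b_1\varphi_1'=\kappa\ge b\varphi_2'$. Above $s_1$ we have $\varphi_1'=1/(1+s)\ge\varphi_2'$. This gives (II). ∎

## Appendix D: Proof of Theorem 8

By Theorem 6, only achievability for $\rho_{\max}>0$ remains. Fix $0<\rho\le\rho_{\max}$ and $t=t(\rho)$. Write $\theta_\lambda(f)=\beta/\lambda+tV_\lambda(f)$.

### A. Choice of the scores

Apply Proposition 7 to $F(0,\beta/t)$. It gives $b_1$ and $\varphi_1=\varphi_{0,b_1}$ with

$$\rho=t\,\mathbb E\varphi_1(H)-\theta_{b_1}(\varphi_1).\tag{17}$$

If $\alpha=0$, put $(a,b)=(0,b_1)$. Otherwise let $(a,b)$ be a maximizer for $F(\alpha,\beta)$ in case 1, and the maximizer satisfying (10) in case 3. Put $\varphi_2=\varphi_{a,b}$, $U=U_a(\varphi_2)$ and $V=V_b(\varphi_2)$.

### B. Choice of the dummy rates

We choose a nondecreasing affine function $d$ on $[t,1]$ and set

$$J(x)=a\big(xU-\rho-d(x)\big),\qquad K(x)=b\big(d(x)-xV\big).$$

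These will be the Chernoff exponents of the receiver and the eavesdropper at round $xL$.

In cases 1 and 2, take $d(x)=\beta/b+xV$. Then $K\equiv\beta$, and $J(1)\ge\alpha$ by (9).

In case 3 we have $U>V>0$, so (10) implies $b>a$. Since $U\le\mathbb E\varphi_2(H)$, (15) gives

$$F(0,\beta)\ge U-V-\beta/b=F(\alpha,\beta-\alpha)+\alpha(1/a-1/b).$$

Hence $\rho_{\max}=F(\alpha,\beta-\alpha)$. Take

$$d(x)=\frac{\beta+a\rho+x(bV-aU)}{b-a},$$

which is nondecreasing by (10). Direct substitution gives $J+K\equiv\beta$ and

$$(1-a/b)\,J(x)=a\big(x(U-V)-\beta/b-\rho\big).$$

At $x=1$ this yields $J(1)\ge\alpha$. At $x=t$, (15) gives $t(U-V)-\beta/b\le tF(0,\beta/t)=\rho$, so $J(t)\le0$.

In every case, therefore, $J(1)\ge\alpha$ and $K(t)\ge\beta$. Define

$$d_0=\min\{\theta_{b_1}(\varphi_\wedge),\theta_b(\varphi_\wedge)\},\qquad d_*=\theta_{b_1}(\varphi_1)-d_0\ge0.$$

Then $d(t)\ge\theta_b(\varphi_2)\ge d_0$. For $0<\delta<\rho/2$, apply Theorem 4 with $T=\lceil tL\rceil$, $\zeta=L^{-3}$ and

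$$R=(\rho-2\delta)L,\qquad r_0=(d_0+\delta)L,\qquad r_*=d_*L,\qquad r_l=(d(l/L)+\delta)L.$$

For large $L$, the probability that some state exceeds $1/\zeta$ is below $e^{-L^2}$. It is negligible in all the bounds below. The $O(1)$ terms below come from rounding and are uniform in $l$.

### C. Delay and connection outage

By (17), $R+r_0+r_*=(t\,\mathbb E\varphi_1(H)-\delta)L$. So the first rule in (3) succeeds with probability tending to one. Hence $P_{\rm co}\to0$ and $\mathbb E\tau\le tL+o(L)$.

If $\alpha>0$, the second rule and Chernoff's bound give, for $l\ge T$,

$$\mathbb P(H^l\notin\mathcal A_l)\le e^{-LJ(l/L)-a\delta L+O(1)}.\tag{18}$$

Since $J(1)\ge\alpha$, the connection outage constraint holds for large $L$.

### D. Secrecy outage

We use Chernoff's bound in the form

$$\mathbb P\Big(\sum_jf_j(G_j)\ge z\Big)\le\exp\Big\{-\lambda\Big(z-\sum_jV_\lambda(f_j)\Big)\Big\}.$$

Put $\delta'=\delta\min(b,b_1)$. By the definitions of $d_0$ and $d_*$, each condition in (4) fails with probability at most $e^{-L(\beta+\delta')+O(1)}$.

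We claim that each condition in (5), at round $k=xL$, fails with probability at most

$$\exp\{-L\min(\beta,K(x))-L\delta'+O(1)\}.\tag{19}$$

For the first condition, take $\lambda=b$. For the second, the exponent per $L$, apart from the margin $\lambda\delta$, is

$$\mathcal E_\lambda=\lambda\big(d(x)+d_*-tV_\lambda(\varphi_\vee)-(x-t)V_\lambda(\varphi_2)\big).$$

We go through the cases of Lemma 12.

*Case (I).* Here $\psi=0$, so the second condition follows from the first.

*Case (II).* Let $\langle\psi\rangle_f$ be the mean of $\psi$ under the law proportional to $e^fP_G$. Then

$$V_\lambda(f+\psi)-V_\lambda(f)=\int_0^1\langle\psi\rangle_{\lambda(f+z\psi)}\,dz.$$

Both $\psi$ and $b_1(\varphi_\wedge+z\psi)-b(\varphi_2+z\psi)$ are nondecreasing. Tilting by a nondecreasing function cannot lower the mean of a nondecreasing function. Therefore

$$d_*\ge t\big(V_{b_1}(\varphi_1)-V_{b_1}(\varphi_\wedge)\big)\ge t\big(V_b(\varphi_\vee)-V\big).$$

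This gives $\mathcal E_b\ge K(x)$.

*Case (III).* Here $\varphi_\wedge=\varphi_2$ and $\varphi_\vee=\varphi_1$. Also $d_0\le\beta/b+tV$, and $V_{b_1}(\varphi_2)\le V$ by Jensen's inequality. Thus

$$\mathcal E_{b_1}=\beta+b_1\big(d(x)-d_0-(x-t)V_{b_1}(\varphi_2)\big)\ge\beta+\frac{b_1}b\big(K(x)-\beta\big)\ge\min(\beta,K(x)).$$

This proves (19).

In cases 1 and 2 of the theorem, $K\equiv\beta$. A union bound gives $P_{\rm so}\le\bar P_{\rm so}\le O(L)\,e^{-L(\beta+\delta')}$.

In case 3, condition (5) at round $k$ matters only if $\max(\tau,T)\ge k$. By (18) for $k>T$, and by $J(t)\le0$ for $k=T$, this event has probability at most $e^{-LJ(k/L)^++O(1)}$. It is independent of $G^L$. Since $J+K\equiv\beta$, we have $J^++\min(\beta,K)=\beta$. A union bound again gives $P_{\rm so}\le O(L)\,e^{-L(\beta+\delta')}$.

### E. Conclusion

For each $\delta$, the protocol is admissible for large $L$. It has $R/L=\rho-2\delta$, $P_{\rm co}\to0$ and $\mathbb E\tau/L\le t+o(1)$. Let $\delta$ tend to zero sufficiently slowly with $L$. By Theorem 6, $\mathbb E\tau/L\to t(\rho)$. The choice $\rho=\rho_{\max}$ attains (7). ∎

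## Appendix E: Proofs of Corollaries 9 and 10

**Proof of Corollary 9.** We must decide when $F(\alpha,\beta)>0$. The divergence between exponential laws of means $\gamma$ and $\gamma_0$ is $\chi(\gamma/\gamma_0)$.

If $\gamma_-\le\gamma_+$, take $H'=G'$ exponential with mean in $[\gamma_-,\gamma_+]\cap[\gamma_e,\gamma_d]$. This gives $F=0$.

Otherwise, put $a'=1/\gamma_--p$ and $b'=q-1/\gamma_+$. Apply (15) with $f(s)=\min(s,S)/(1+S)$, $a=(1+S)a'$ and $b=(1+S)b'$. As $S\to\infty$, the bound multiplied by $1+S$ tends to

$$\frac{\log(1+a'\gamma_d)-\alpha}{a'}-\frac{\beta-\log(1-b'\gamma_e)}{b'}=\gamma_--\gamma_+>0.$$

When $\alpha=0$, the first term is read as $\gamma_d$. ∎

**Proof of Corollary 10.** The divergence $D(\mu_b\|P_G)$ increases continuously from $0$ to $\infty$ with $b$. The maximizer $b$ in $F_0(\beta)$ solves $D(\mu_b\|P_G)=\beta$, and $F_0(\beta)=\mathbb EC(H)-\mathbb E_{\mu_b}C$.

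*Throughput of the ASR code.* Suppose $F_0(\beta)>0$. Take $R=(F_0(\beta)-2\delta)L$ and a single dummy message of rate $(V_b(C)+\beta/b+\delta)L$. Chernoff's bound and the law of large numbers show that this choice is admissible for large $L$, with throughput at least $F_0(\beta)-2\delta-o(1)$.

Conversely, suppose the ASR code decodes $h$ by round $l$ and is secure for $g$ through round $l$. Subtracting the two conditions at the decoding round gives

$$R\le\max_{k\le l}\sum_{j\le k}\big(C(h_j)-C(g_j)\big).$$

Use this inequality in the proof of Lemma 11, with $H'\sim P_H$ and $G'$ from the family $(\mu_b)$. By the strong law of large numbers, the first bound in (14) becomes

$$\limsup R/L\le tF_0(\beta/t)^+\le tF_0(\beta)^+.$$

Steps 3 and 4 of Appendix B then give $\limsup\eta\le F_0(\beta)^+$.

*Comparison.* By (8), $\varphi_{0,b}=C$ if and only if $b\le b_0$, that is, $\beta\le\beta_0$. In that case (15) and (16) give $F(0,\beta)=F_0(\beta)$.

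If $\beta>\beta_0$, the law $\mu\propto e^{b\varphi_{0,b}}P_G$ differs from $\mu_b$. Then

$$F(0,\beta)\ge\mathbb EC(H)-\mathbb E_\mu C+\frac{D(\mu\|P_G)-\beta}b>\mathbb EC(H)-V_b(C)-\frac\beta b=F_0(\beta).$$

The first inequality comes from (15) and (16), and the second from the strict Gibbs inequality. Finally, $F(0,\beta)>0$ for $\beta<\chi(\gamma_d/\gamma_e)$ by Corollary 9. ∎

## References

[1] M. Le Treust, L. Szczecinski and F. Labeau, "Rate adaptation for secure HARQ protocols," arXiv:1611.09143.

[2] G. Caire and D. Tuninetti, "The throughput of hybrid-ARQ protocols for the Gaussian collision channel," *IEEE Trans. Inf. Theory*, 2001.

[3] B. Bai, W. Chen, K. B. Letaief and Z. Cao, "Outage exponent: A unified performance metric for parallel fading channels," arXiv:1307.4822.

[4] Y. Liang, G. Kramer, H. V. Poor and S. Shamai, "Compound wiretap channels," *EURASIP J. Wireless Commun. Netw.*, 2009.

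[5] T. Liu, V. Prabhakaran and S. Vishwanath, "The secrecy capacity of a class of parallel Gaussian compound wiretap channels," *Proc. IEEE ISIT*, 2008.

[6] A. Khisti, "Interference alignment for the multi-antenna compound wiretap channel," arXiv:1002.4548.

[7] Z. Li, R. Yates and W. Trappe, "Achieving secret communication for fast Rayleigh fading channels," *IEEE Trans. Wireless Commun.*, 2010.

[8] Y. Liang, L. Lai, H. V. Poor and S. Shamai, "A broadcast approach for fading wiretap channels," *IEEE Trans. Inf. Theory*, 2014.

[9] M. Baldi, F. Chiaraluce, N. Laurenti, S. Tomasin and F. Renna, "Secrecy transmission on parallel channels: Theoretical limits and performance of practical codes," arXiv:1305.3055.

[10] C. Leroy, T. Arbi, B. Geller and O. Rioul, "On the optimum secrecy outage probability and ergodic secrecy rate over wireless channels," arXiv:2604.22587.

[11] X. Tang, R. Liu, P. Spasojević and H. V. Poor, "On the throughput of secure hybrid-ARQ protocols for Gaussian block-fading channels," *IEEE Trans. Inf. Theory*, 2009.

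[12] S. Tomasin and N. Laurenti, "Secure HARQ with multiple encoding over block fading channels: Channel set characterization and outage analysis," *IEEE Trans. Inf. Forensics Security*, 2014.

[13] S. Shamai and A. Steiner, "A broadcast approach for a single-user slowly fading MIMO channel," *IEEE Trans. Inf. Theory*, 2003.

[14] N. Merhav, D. Guo and S. Shamai, "Statistical physics of signal estimation in Gaussian noise: Theory and examples of phase transitions," *IEEE Trans. Inf. Theory*, 2010.

[15] R. Bustin and S. Shamai, "MMSE of 'bad' codes," *IEEE Trans. Inf. Theory*, 2013.

[16] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, 2006.

[17] M. Barni and B. Tondi, "Source distinguishability under distortion-limited attack: An optimal transport perspective," arXiv:1407.3704.

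[18] S. Leung-Yan-Cheong and M. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, 1978.
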